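# The minimal non-circular-arc graphs form a regular language

Claude

*Autonomous unpublished manuscript*

**Abstract.** Determining the minimal forbidden induced subgraphs of circular-arc graphs is a problem from the 1960s. We prove that these graphs have bounded linear rank-width. We deduce that they are exactly the graphs generated by one finite automaton, and we give a procedure that constructs it. The same results hold for Helly circular-arc graphs and for circle graphs.

## 1. Introduction

A *circular-arc graph* is an intersection graph of arcs of a circle. It is *Helly* if it has a model in which the arcs of each clique share a point. A *circle graph* is an intersection graph of chords. An *obstruction* for a hereditary class is a graph outside the class whose proper induced subgraphs all belong to it.

Certifying algorithms such as Soulignac's for proper circular-arc graphs [Sou] depend on knowing the obstructions. For general circular-arc graphs, the problem of determining them goes back to Hadwiger, Debrunner and Klee [HDK, Kle]. See [DGS] for a survey of this problem and its analogue for circle graphs.

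### Previous results

The obstructions are known for interval graphs [LB], for proper and unit circular-arc graphs [Tuc], and for normal Helly circular-arc graphs [CGS].

For circular-arc graphs they are known only within special classes. These include co-bipartite graphs [TM] and the classes in [BDGS]. The strongest recent result is Cao and Krawczyk's list of the chordal obstructions [CK3]. They also announce the C₄-free case, and they state the general and Helly problems as open [CK2]. Francis, Hell and Stacho [FHS] characterize circular-arc graphs by forbidden pairs of walks in an auxiliary graph, which does not describe the minimal induced subgraphs. The Helly obstructions that are themselves circular-arc graphs are known [JLMSS, Saf].

Circle graphs have finitely many excluded vertex-minors [Bou2] and pivot-minors [GO]. Forbidden induced subgraph characterizations are known only within special classes, such as split graphs [BDPS].

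### New results

For X ⊆ V(G), the *cut-rank* ρ_G(X) is the rank over GF(2) of the adjacency matrix between X and V(G)∖X. The *linear rank-width* of G is the least k such that, in some ordering of V(G), every prefix has cut-rank at most k.

Throughout, 𝒞 is the class of circular-arc graphs, of Helly circular-arc graphs, or of circle graphs.

**Theorem 1.** *Every obstruction for 𝒞 has linear rank-width at most 10⁵.*

All three classes themselves have unbounded rank-width.

Graphs of bounded linear rank-width can be written as words. Let Σ_q be the finite alphabet of triples (S,f,c), where S ⊆ [q], f: [q]→[q] and c ∈ [q]. A word w builds a graph G_w whose vertices carry labels in [q]. The letter (S,f,c) adds a vertex adjacent to the existing vertices with labels in S, applies f to the old labels, and gives the new vertex label c.

**Theorem 2.** *There is an effective construction of an integer q and a finite automaton over Σ_q such that the obstructions for 𝒞 are, up to isomorphism, exactly the graphs G_w with w accepted.*

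Below, MSO means monadic second-order logic with quantification over vertices and vertex sets.

**Corollary 3.**

1. *Given an MSO sentence ψ, one can construct an automaton generating exactly the obstructions for 𝒞 that satisfy ψ. One can decide whether there are none or finitely many, and list them in the finite case.*
2. *The class 𝒞 has 2^{O(n)} obstructions on n vertices, up to isomorphism. For circular-arc and Helly circular-arc graphs the number is 2^{Θ(n)}.*

In particular, it is decidable whether a proposed MSO-definable list contains every obstruction.

Theorem 2 gives a finite, exact description of all obstructions, but not a table in the style of [LB]. The construction is far too large to run as it stands, and we have not computed the automaton.

### Method

We compare models of the graphs G−v on small test sets. If the models were all determined and consistent, they would glue to a model of G. It follows that almost every vertex is indispensable for one of boundedly many connectivity conditions. Each condition yields nested cuts of small rank.

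Comparing representations of different deletions is familiar from excluded-minor arguments for matroids. Combining a width bound with logic is familiar from graph minors [AGK].

Graphs are finite and simple. A *non-neighbour* of v is a vertex outside N[v]. *Twins* have equal closed neighbourhoods. Models have distinct endpoints, which can always be arranged by perturbation.

## 2. Chains of cuts

Cut-rank is symmetric and submodular. Hence each of ρ(X∩Y), ρ(X∪Y) and ρ(X△Y) is at most ρ(X)+ρ(Y). For the last, use

ρ(X△Y) ≤ ρ(X∖Y)+ρ(Y∖X) ≤ ρ(X)+ρ(Y).

Adding a vertex, moving a vertex across a cut, or complementing the graph changes a cut-rank by at most one.

A *chain* is a family of vertex sets linearly ordered by inclusion. Its *width* is their maximum cut-rank. It *isolates* v if it contains X and X+v for some X not containing v.

**Lemma 4.** *If m chains of width at most w together isolate all but e vertices of G, then G has linear rank-width at most 2mw+e.*

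*Proof.* Add ∅ and V(G) to each chain. Given chains of widths w₁ and w₂, form all sets C∪(C′∩D), where C ⊂ C′ are consecutive in the first chain and D belongs to the second. These sets form a chain of width at most 2w₁+w₂. It isolates every vertex isolated by either chain.

Merge the chains one at a time, always using the accumulated chain as the second. Then refine the result to an ordering. Each new prefix differs from a member of the chain in at most e vertices. ∎

Let Φ be a 2-CNF formula with variable set Y. A *solution on* U ⊆ Y is a set A ⊆ U such that making exactly A true satisfies every clause whose variables lie in U.

**Lemma 5.** *Let F be a graph on Y. Suppose that Φ has no solution on Y, and that ρ_{F[U]}(A) ≤ r for every solution A on any U. Then four chains of width at most 2r+2 isolate all but at most one of the vertices v for which Φ has a solution on Y−v.*

*Proof.* Fix one such vertex s and a solution S on Y−s. Describe an assignment by the value ε of s and the set R of other variables on which it differs from S. Fix a value ε that occurs in a solution on Y−v for some v ≠ s.

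Clauses not involving s hold when R = ∅. Clauses involving s are satisfied or reduce to one literal. Thus every remaining clause has one of the forms

x ∈ R;  x ∈ R ⇒ y ∈ R;  {x,y} ⊄ R (possibly x = y).

Let P be the set of variables in clauses of the first form. Let D be the digraph of implications, and let R_v be the set reachable from P−v in D−v.

Consider any v with a solution on Y−v of value ε. The set R of that solution contains R_v, so R_v also describes a solution. On Y−s−v, the set R_v is therefore the symmetric difference of two sets of cut-rank at most r. Hence R_v and R_v+v have cut-rank at most 2r+2 in F.

There is no solution on Y, so the set reachable from P in D contains a forbidden set {x,y}. None of the sets R_v under consideration contains both x and y. Thus each v under consideration lies on every P–x path or on every P–y path.

List those of the first kind as v₁,…,v_k along one P–x path. We have v_{i+1} ∉ R_{v_i}, since otherwise x could be reached while avoiding v_i. Therefore R_{v_i}+v_i ⊆ R_{v_{i+1}}, and one chain isolates all the v_i. Do the same for y, and then for the other value of ε. ∎

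## 3. The gluing argument

This section applies both to arcs and to chords. A *diagram* on T is a family of arcs or chords labelled by T, considered up to homeomorphisms of the circle, including reflections. It is *asymmetric* if every homeomorphism preserving each member fixes every endpoint.

Let G be an obstruction for circular-arc graphs or for circle graphs, with vertex set V. Fix T₀ ⊆ V. A *test set* is a set T with T₀ ⊆ T ⊆ V and |T∖T₀| ≤ 3.

Suppose that for each test set T we have specified a set T⁺ ⊇ T, some *good* diagrams on T, and some *T-rigid* sets Y with T⁺ ⊆ Y ⊆ V. Assume the following.

- **(H1)** Good diagrams on T₀ are asymmetric. A good diagram restricts to a good diagram on each smaller test set.
- **(H2)** If T⁺ ⊆ Y ≠ V, some model of G[Y] induces a good diagram on T.
- **(H3)** If Y is T-rigid, the models of G[Y] induce at most one good diagram on T.
- **(H4)** V is T-rigid.

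For a T-rigid set Y, call v ∈ Y∖T⁺ *critical for (T,Y)* if Y−v is not T-rigid.

**Proposition 6.** *There are test sets T₁,T₂ and T_i-rigid sets Y_i, with |V∖Y_i| ≤ 1, such that every vertex of (Y₁∩Y₂)∖(T₁⁺∪T₂⁺) is critical for (T₁,Y₁) or for (T₂,Y₂).*

*Proof.* If for some T every vertex outside T⁺ is critical for (T,V), take this pair twice. Otherwise choose, for each T, a T-rigid set Y_T = V−s_T. By (H2) and (H3), the models of G[Y_T] induce exactly one good diagram σ_T on T.

Suppose σ_T restricts to σ_{T′} whenever T′ ⊆ T. Choose an endpoint and a direction in σ_{T₀}. By asymmetry, they determine an endpoint and a direction in every σ_T. Cut each circle just before that endpoint. This gives linear orders of the endpoints that are compatible under restriction.

Give each vertex of G a first and a second endpoint. Compare endpoints of u and v as in σ_{T₀∪{u,v}}. This relation is transitive, because any three vertices lie in a common test set. For arcs, σ_{T₀+v} also says whether v contains the cut point. We obtain a family in which every pair intersects as it does in G. This is a model of G, a contradiction.

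So there are T₁ ⊆ T₂ such that σ_{T₂} does not restrict to σ_{T₁}. Put Y_i = Y_{T_i}, and let v be as in the statement. By (H2) and (H1), some model of G−v is good on both test sets. If both sets Y_i−v were T_i-rigid, (H3) would force this model to induce both σ_{T₁} and σ_{T₂}, which is impossible. ∎

It remains to verify the hypotheses and to isolate the critical vertices with few chains.

## 4. Theorem 1 for circle graphs

A *split* is a bipartition of cut-rank at most one with at least two vertices on each side. We use two standard facts [Bou1, GSH]:

- An obstruction for circle graphs has no split, since the class is closed under disjoint union and split composition.
- A circle graph with at least five vertices and no split has only one diagram.

Let G be an obstruction. Since P₄-free graphs are circle graphs, we can choose T₀ inducing P₄. Form T⁺ by adding a neighbour of each vertex of T. Then |T⁺| ≤ 14, and G[T⁺] has no isolated vertex.

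Call every diagram of G[T] good. Call Y T-rigid if G[Y] has no split with at least two vertices of T⁺ on each side. Conditions (H2) and (H4) are immediate.

For (H1), a nontrivial symmetry acts on the endpoints as a rotation or a reflection. A rotation preserving each chord is a half-turn, so all chords cross. Under a reflection, the chords whose ends are exchanged are pairwise disjoint, and there is at most one other chord. Neither case gives P₄.

We prove (H3) by induction on |Y|. If G[Y] has no split, then |Y| ≥ 5 and uniqueness applies. Otherwise take a split (A,B) with |A∩T⁺| ≤ 1. If A meets T⁺, let a be their common vertex; it has a neighbour in B. If not, choose a ∈ A with a neighbour in B if possible, and arbitrarily otherwise.

Every row of the A×B adjacency matrix is now zero or equal to the row of a. So every split of G[B+a] extends to G[Y] by putting A on the side of a. Thus B+a is a smaller T-rigid set, and induction applies.

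Now fix a T-rigid set Y. For disjoint pairs P,Q ⊆ T⁺, every X with P ⊆ X ⊆ Y∖Q has cut-rank at least 2 in G[Y]. By submodularity, those of cut-rank exactly 2 are closed under union and intersection. Choose a maximal chain of them.

If v is critical, G[Y−v] has a split (A,B) separating some such P and Q. Both A and A+v then belong to the family for P,Q. The chosen chain has consecutive members X ⊂ X′ with v ∈ X′∖X. The sets (X∪A)∩X′ and (X∪A∪{v})∩X′ belong to the family, lie between X and X′, and differ exactly in v. By maximality they equal X and X′. So the chain isolates v.

There are at most 3003 unordered choices of {P,Q}. When |V∖Y| ≤ 1, each chain has width at most 3 in G. Proposition 6 and Lemma 4 bound the linear rank-width by 2·6006·3+30 < 10⁵. ∎

## 5. Circular-arc models

We need to understand how two models of a graph can differ. Normalization is due to Hsu [Hsu]. Cutting the circle and reversing blocks follow McConnell [McC]; see Krawczyk [Kra] for a full description of normalized models. We prove the forms that we need.

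The arc v runs clockwise from l_v to r_v. Its two *sides* are the arc and its complement. Two arcs have one of the following *geometric types*: disjoint; nested, in a specified direction; covering, meaning that their complements are disjoint; or crossing, meaning that their endpoints alternate.

Each non-crossing type says that a specified side of one arc is disjoint from a specified side of the other. Two families with the same labels are *similar* if every pair has the same geometric type in both.

A graph is *reduced* if it has no twins and no universal vertex. In a reduced graph, define the *type* of distinct vertices u,v to be:

- *disjoint* if they are nonadjacent;
- *u inside v* if N[u] ⊂ N[v], and symmetrically;
- *covering* if they are adjacent and no non-neighbour of u equals or is adjacent to a non-neighbour of v;
- *crossing* otherwise.

These cases are mutually exclusive. In any model, a pair of arcs that do not cross has geometric type equal to its type. A model is *normal on T* if the two types agree for all pairs in T. It is *normal* if they agree for all pairs.

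**Lemma 7.** *A model of a reduced graph that is normal on T can be made normal without changing its diagram on T. In particular, every reduced circular-arc graph has a normal model.*

*Proof.* The endpoints of crossing arcs u,v divide the circle into four open *quadrants*. Call a quadrant *idle for v* if it lies outside v and meets no arc of a non-neighbour of v.

Suppose the arcs u,v cross but their type is not crossing. We claim that some quadrant of some pair is idle. If the type is u inside v, the quadrant in u∖v is idle for v. If the type is covering, let Q be the quadrant outside both arcs. Either Q is idle for u, or it meets a non-neighbour x of u. In the latter case N[x] ⊂ N[v], but the arc x is not contained in v. So x crosses v, and the first case applies.

Take an inclusion-minimal idle quadrant Q. By symmetry, Q = (r_v,e) is idle for v, where e is an endpoint of an arc u crossing v. Suppose Q contains an endpoint f of an arc w. Then w meets v.

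If the other endpoint of w lies in v, then (r_v,f) is a smaller idle quadrant. Otherwise w contains v. The complement of w contains the arc of a non-neighbour of w, and hence of v, so it is not contained in Q. Thus r_w ∈ Q and l_w ∈ (e,l_v). Now w crosses u, and (r_w,e) is a smaller quadrant, idle for w. Both cases contradict minimality.

So Q contains no endpoint. Move r_v just past e. This uncrosses u,v, preserves the graph, and changes no other pair. The type of u,v is therefore not crossing, so u and v are not both in T. Repeat; the number of crossings decreases each time. ∎

In a family of intervals on a line, a *block* is a nonempty subfamily M such that no endpoint of another interval lies between two left endpoints of M or between two right endpoints of M.

If the intervals of M share a point, call M a *band*. Its left endpoints then form one consecutive run and its right endpoints another. If they do not share a point, the spans of the left and right endpoints overlap, so all endpoints of M are consecutive.

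To *flip* a block, reverse the sequence of its endpoints within the positions they occupy, exchanging left and right. This mirrors M and leaves every pair not contained in M unchanged. The new family is therefore similar to the old one.

**Lemma 8.** *Any two similar interval families α,β are connected by flips.*

*Proof.* We use two known facts.

- If the edges of a complete graph on at least two vertices are coloured with three colours and no triangle has all three, then some colour forms a disconnected spanning subgraph [Gal].
- Call a vertex ordering an *umbrella ordering* if a<b<c and ac ∈ E imply ab,bc ∈ E. In any two umbrella orderings of a connected graph, the twin classes are consecutive and occur in the same or opposite order [DHH].

We argue by induction on the number of intervals; one interval is trivial. Write u<v if l_u<l_v and r_u<r_v. Colour nested pairs grey. Colour any other pair blue if its order is the same in α and β, and red otherwise. On a subfamily with no red pair, the two endpoint orders agree.

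*Case 1: the red graph is disconnected.* Let M be a red component, uv a red pair in M, and x ∉ M. The families agree on {x,u} and on {x,v}, but order l_u,l_v oppositely. So no endpoint of x lies between l_u and l_v. The same holds for r_u,r_v. By connectivity, M is a block.

A block of the subfamily M is a block of the whole family, and flipping it keeps M a block. By induction we can correct the red components one at a time.

If the blue graph is disconnected, flip the whole family and apply Case 1.

*Case 2: the red and blue graphs are connected.* If u,v are nested and x is nested with neither, then x<u if and only if x<v. Hence no triangle has three colours, and the grey graph is disconnected. The same observation shows that its components are linearly ordered by < in each family.

We claim that the interval graph is disconnected or complete. Suppose it is connected. Let Q be the graph on the grey components in which two components are adjacent if some of their intervals meet. If x<y<z and x meets z, then y contains x∩z. So α and β give umbrella orderings of Q.

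If Q had more than one twin class, all pairs between different classes would have one colour, and red or blue would be disconnected. Thus Q is complete. In particular, the first and last components of β are adjacent, so all intervals in its other components share a point.

The first and last components of α are among those other components, since otherwise red or blue would be disconnected. Hence the interval with the first right endpoint in α meets the interval with the last left endpoint. The interval graph is complete, as claimed.

If the interval graph is disconnected, call its components *pieces*. If it is complete, use the grey components as pieces. In either case two consecutive pieces form a block, and flipping it exchanges them. Sort the pieces into their order in β. No red pair now joins different pieces, so Case 1 applies. ∎

A *common point* of similar arc families α,β is a pair of non-endpoints, one on each circle, that lie in arcs with exactly the same labels. Cutting there, and replacing every arc by its side avoiding the cut, gives similar interval families.

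The *non-crossing graph* of a family joins two labels when their arcs do not cross.

**Lemma 9.** *Similar arc families with a connected non-crossing graph have a common point.*

*Proof.* We use induction; one arc is trivial. Remove a label u so that the non-crossing graph stays connected, and choose x not crossing u. Some side h of x lies in the same specified side of u in both families.

Cut at a common point of the remaining arcs. If this point lies in h, it is also common for u. Otherwise h is one of the resulting intervals. Choose a maximal clique of their interval graph that contains h. By the Helly property of intervals, each family has a point lying in exactly the intervals of this clique. These points form a common point of the remaining arcs and lie in h, so they also agree on u. ∎

## 6. Theorem 1 for circular-arc graphs

Let G be an obstruction, with vertex set V and complement H. Twins and universal vertices can be added to any model, so G is reduced.

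We use Spinrad's theorem [Spi]. If a circular-arc graph is partitioned into cliques A⁺ and A⁻, it has a model with points p⁺,p⁻ such that the arcs of A⁺ contain p⁺ but not p⁻, and those of A⁻ contain p⁻ but not p⁺. Such a model can be compressed so that every arc has one endpoint in each of two prescribed disjoint short arcs I,J.

First suppose H is disconnected. Each of its components contains an edge. If H is bipartite, G is the join of two smaller graphs covered by two cliques each. Take a Spinrad model of one, and compress a model of the other into tiny arcs I,J around its two points. This is a model of G, a contradiction.

So H has an induced odd cycle C and an edge ab in another component. The graph G[V(C)∪{a,b}] is not circular-arc. Indeed, each arc of C would contain one of the two gaps between a and b, which would properly 2-colour C. By minimality, H consists of C and ab, and G has linear rank-width at most 3.

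From now on, H is connected.

### 6.1 Test sets and separations

Since G is not an interval graph, it contains an induced cycle of length at least four or an asteroidal triple [LB]. In the first case, let T₀ be an edge of the cycle; it has crossing type. In the second, let T₀ be the triple; it is independent. Test sets have at most six vertices.

Form T⁺ by adding to T:

1. a non-neighbour t° of each t ∈ T;
2. a vertex of N[v]∖N[u] for each ordered pair in T for which one exists;
3. for each pair u,v in T, a non-neighbour of u and a non-neighbour of v that are equal or adjacent, if such vertices exist.

Then |T⁺| ≤ 72. A diagram on T is good if its geometric types equal the types in G.

For T ⊆ Y, a *T-separation* of G[Y] is a partition (A,B) of Y of one of the following kinds.

- **(S1)** A is complete to B, and both sides meet T.
- **(S2)** There is a clique K such that a ∈ A and b ∈ B are adjacent exactly when a ∈ K or b ∈ K. Each side contains at least two vertices of T.
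- **(S3)** A is partitioned into cliques A⁺,A⁻, and B into sets B⁺,B⁻,B⁰, with no edge between B⁺ and B⁻. The nonadjacent pairs between A and B are exactly those in A⁺×B⁻ and A⁻×B⁺. The side A contains two vertices of T of crossing type in G, and B meets T.

The parts in (S3) may be empty. Call Y ⊇ T⁺ T-rigid if G[Y] has no T-separation.

When Y ⊇ T⁺, separations of the last two kinds have *anchors* in T⁺.

In (S2), take t ∈ A∩T. If t ∈ K, then t° ∈ A∖K. Thus one of t,t° is a vertex a ∈ A∖K. We obtain b ∈ B∖K in the same way. Then

K∩A = N(b)∩A and K∩B = N(a)∩B.  (1)

In (S3), let u,v be the crossing pair, and name the signs so that u ∈ A⁺. If v ∈ A⁺, let w be the chosen vertex of N[v]∖N[u]. If v ∈ A⁻, let w,w′ be the non-neighbours of u,v chosen in item 3.

In both cases w ∈ A⁻∪B⁻, and w has a neighbour in A⁺∪B⁺, namely v or w′. Hence w ∈ A⁻. The anchors a⁺ = u and a⁻ = w are nonadjacent, v is a third vertex of A, and

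B⁺ = N_H(a⁻)∩B and B⁻ = N_H(a⁺)∩B.  (2)

### 6.2 The four hypotheses

**(H1).** An orientation-preserving symmetry fixes both ends of each arc. An orientation-reversing one exchanges them. This is impossible for a crossing pair, where exactly one end of each arc lies in the other. It is also impossible for three disjoint arcs, whose cyclic order would be reversed. Goodness is clearly preserved under restriction.

**(H2).** Given Y ⊇ T⁺, delete the universal vertices of G[Y] and all but one vertex of each twin class. The vertices added in T⁺ allow us to keep all of T. The resulting graph G[Y′] is reduced, and its types on T are those of G. If Y ≠ V, take a normal model of G[Y′] and restore the deleted vertices.

**(H3).** Suppose two models of G[Y] induce different good diagrams on T. We find a T-separation.

It suffices to find one in G[Y′]. A deleted twin can be placed with its representative. A universal vertex can be placed in B, and in K or B⁰ as appropriate.

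By Lemma 7, G[Y′] has normal models α,β with different diagrams on T. They are similar. Let Z be a component of their non-crossing graph that meets T. If T ⊄ Z, then (Z,Y′∖Z) satisfies (S1). So assume T ⊆ Z.

We choose a common point for the arcs of Z. If Z = Y′, use Lemma 9. Otherwise take c ∈ Y′∖Z, which crosses every arc of Z. Choose an endpoint of c in each model so that the two choices lie on the same side of one fixed arc of Z.

For a non-crossing pair in Z, each of its two disjoint sides contains exactly one endpoint of c. So agreement on one member of the pair implies agreement on the other. By connectivity, the chosen endpoints form a common point for Z. After cutting there, all the intervals contain the other endpoint of c. Hence, when Z ≠ Y′, every block is a band.

Cut at the common point and apply Lemma 8. Converting intervals back to arcs gives a sequence of similar models of G[Z]. Some flip, of a block A, changes the diagram on T. Put B = Y′∖A.

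Suppose A is not a band. Then Z = Y′, and the circle divides into arcs I_A,I_B that contain the endpoints of A and B respectively. Let K consist of the arcs of A containing I_B and the arcs of B containing I_A. This is a clique, and the adjacencies are as in (S2).

The flip reflects I_A. Up to reflection of the whole circle, this is the same as reflecting I_B. So it would preserve the diagram on T if either side contained at most one vertex of T. Thus (S2) holds.

Suppose instead that A is a band. Let I,J be disjoint arcs containing its two runs of endpoints and no other endpoints of Z. Let P⁺,P⁻ be the two arcs between them. Every arc of A contains one of P⁺,P⁻ and misses the other. This defines the cliques A⁺,A⁻.

Let B⁺ and B⁻ consist of the arcs of Z∖A contained in P⁺ and P⁻ respectively. Every other arc of Z∖A contains I or J. Put these arcs, together with Y′∖Z, in B⁰. The adjacencies are as in (S3).

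If T ⊆ A, the flip only mirrors the diagram on T. If A∩T has no crossing pair, its intervals are pairwise nested, and the flip leaves the endpoint order on T unchanged. Neither is the case, so (S3) holds.

**(H4).** Since H is connected, G has no separation of kind (S1).

Suppose G has one of kind (S2), with anchors a,b. Take a model of the proper induced subgraph G[A+b]. Replace every arc of K∩A by its union with b. The neighbours of b form the clique K∩A, so the graph is unchanged. No union is the whole circle, since G has no universal vertex. After deleting b, we have a model of G[A] with a point lying in exactly the arcs of K∩A.

Do the same for B. Cut the two circles at these points and concatenate them into one circle, extending each cut arc across the whole other part. This is a model of G, a contradiction.

Suppose G has a separation of kind (S3). Both G[A] and G[B∪{a⁺,a⁻}] are proper induced subgraphs. In a model of the latter, let U⁺ be the union of a⁺ and the arcs of B⁺, and define U⁻ likewise. These are disjoint arcs.

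Choose tiny arcs I,J in the two gaps between U⁺ and U⁻. Every arc of B⁰ meets both a⁺ and a⁻, so it contains I or J. Replace a⁺,a⁻ by a Spinrad model of G[A] with endpoints in I and J, in which the arcs of A⁺ contain U⁺ and those of A⁻ contain U⁻. This is again a model of G, a contradiction.

### 6.3 Critical vertices

**Lemma 10.** *Let Y be T-rigid. At most 1740 chains of width at most 6 in H[Y] isolate all but at most 915 of the vertices critical for (T,Y).*

*Proof.* A *template* specifies three things:

- one of the kinds (S1)–(S3);
- the sides of some vertices of T, sufficient for that kind's requirement on T;
- for each vertex of Y, its role if placed in A and its role if placed in B.

A role means membership or non-membership in K for (S2), and the choice of part for (S3).

With the roles fixed, every requirement concerns the sides of at most two vertices. So a template gives a 2-CNF formula in the variables "y ∈ A". It has no solution on Y, because Y is T-rigid. Every solution on a subset U has cut-rank at most 2 in H[U]. Lemma 5 therefore applies with r = 2.

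We give a short list of templates, independent of x, such that for almost every critical x one of them has a solution on Y−x. Fix a T-separation of G[Y−x].

For (S1), choose two vertices of T on opposite sides. This gives at most 15 templates.

For (S2), there are at most 45 choices of two disjoint pairs in T, and then four choices of anchors. Equation (1) determines the roles. This gives at most 180 templates.

For (S3), we may assume B⁺∪B⁻ ≠ ∅, since otherwise (S1) holds. Choose the crossing pair, a vertex of T in B, whether the pair lies in a single part of A, and a nonempty one of B⁺,B⁻. There are at most 15·4·2·2 = 240 choices. They determine the anchors, and (2) determines the roles in B.

It remains to determine the roles in A. By symmetry assume B⁺ ≠ ∅. Write Γ for open neighbourhoods in H[Y]. Choose b₀ ∈ Γ(a⁻) maximizing |Γ(b₀)|. If possible, choose b₁ ∈ Γ(a⁻) with Γ(b₁) ⊄ Γ(b₀); otherwise put b₁ = b₀. Let L = Γ(b₀)∪Γ(b₁). These choices depend only on Y and a⁻. We claim that

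A⁻ = A∩L whenever x ∉ {b₀,b₁}.  (3)

Both b₀ and b₁ lie in A⁺∪B⁺, so L misses A⁺. Take b ∈ B⁺. Then b ∈ Γ(a⁻) and Γ(b) ⊇ A⁻∪B⁻.

If b₀ or b₁ lies in B⁺, then L ⊇ A⁻. If b₁ = b₀, then L ⊇ Γ(b) ⊇ A⁻. In the remaining case b₀,b₁ are distinct vertices of A⁺, so

L−x ⊆ A⁻∪B⁻ ⊆ Γ(b) and |L−x| ≥ |Γ(b₀)| ≥ |Γ(b)|.

Equality holds throughout, and again L ⊇ A⁻. This proves (3), which supplies the roles in A.

There are at most 435 templates. By Lemma 5, each contributes four chains and one exceptional vertex. The vertices b₀,b₁ contribute at most 480 further exceptions. ∎

Apply Lemma 10 to the two pairs given by Proposition 6. Each chain has width at most 8 in G, allowing for complementation and one extra vertex. By Lemma 4, the linear rank-width of G is at most

2·3480·8 + 2·(915+72+1) < 10⁵. ∎

## 7. Theorem 1 for Helly circular-arc graphs

We use a form of the obstacle criterion of [JLMSS], and include its proof.

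Two vertices u,v of a clique Q are *linked* if there are a non-neighbour w of u and a non-neighbour w′ of v that are equal or adjacent, and that are both complete to Q∖{u,v}. Call Q an *obstacle* if its graph of linked pairs contains a cycle.

**Lemma 11.** *A Helly circular-arc graph has no obstacle. A reduced circular-arc graph with no obstacle is Helly.*

*Proof.* Suppose a Helly model has an obstacle Q with cycle v₁,…,v_k. Apply the Helly property to the clique {w,w′}∪(Q∖{v_i,v_{i+1}}). It gives a point p_i lying in every arc of Q except v_i and v_{i+1}.

Cut the circle at a point common to all arcs of Q. The complement of v_i becomes an interval containing p_{i−1}, p_i and no other p_j. So p_{i−1} and p_i are consecutive among these points on the line, for every i modulo k. This is impossible for k ≥ 3.

Conversely, suppose a normal model is not Helly. Take a minimal clique whose arcs have empty intersection. Their complements form a minimal cover of the circle by k ≥ 3 open arcs. Order them cyclically as c₁,…,c_k. Consecutive ones meet, nonconsecutive ones are disjoint, and no point lies in three.

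Let v_i be the arc complementary to c_i. By normality, v_i,v_{i+1} do not have covering type. So there are equal or intersecting arcs w_i ⊆ c_i and w′_i ⊆ c_{i+1}. A point in both lies in every other v_j. Hence consecutive vertices v_i are linked, and the clique is an obstacle. ∎

Let G be an obstruction for Helly circular-arc graphs. It is reduced. If it is not circular-arc, it is also a circular-arc obstruction, and Section 6 applies.

Otherwise take a normal model and the vertices constructed in the proof above. By minimality, V(G) is the union of the groups X_i = {v_i,w_i,w′_{i−1}}. Assign any repeated vertex to just one of its groups. Two vertices in cyclically nonconsecutive groups are adjacent exactly when at least one of them is some v_j.

Order the vertices by groups, and consider a prefix ending in X_i. The rows from X₂,…,X_{i−2} have rank at most 2, and there are at most nine other rows. So G has linear rank-width at most 11. This completes the proof of Theorem 1. ∎

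## 8. The automaton

We first show that circular-arc graphs are MSO-definable. This needs an argument, because MSO cannot quantify over orderings or over sets of pairs.

Let F be a reduced graph on V, and let K ⊆ V. Give each vertex two formal sides, its arc and its complement. Its *chosen* side is the complement if it lies in K, and the arc otherwise. Each non-crossing type declares two sides disjoint. Call K *admissible* if no two unchosen sides are declared disjoint.

Write u ⊑ v if u = v or the chosen side of u is declared disjoint from the unchosen side of v. Write u ≈ v unless the two chosen sides are declared disjoint; in particular, u ≈ u.

Take a disjoint copy V′ = {v′ : v ∈ V}. Define a relation ≼_K on V∪V′ as follows, with no other related pairs:

- u ≼_K v and v′ ≼_K u′ when u ⊑ v;
- u′ ≼_K v when u ≈ v.

Recall that a finite poset has dimension at most two if and only if it is a containment order of intervals, and if and only if its incomparability graph is a comparability graph [DM].

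**Lemma 12.** *F is circular-arc if and only if, for some admissible K, the relation ≼_K is a partial order of dimension at most two.*

*Proof.* Take a normal model, and let K be the set of arcs containing some non-endpoint. This set is admissible. Cut at that point, and write [l_v,r_v] for the chosen side of v. Map v to (−l_v,r_v) and v′ to (−r_v,l_v). The coordinatewise order is exactly ≼_K.

Conversely, represent ≼_K by containment of intervals I(x) ⊂ (0,1/3) with distinct endpoints. For each maximal clique C of the graph ≈, let I(C) be the convex hull of the intervals I(u′) with u ∈ C. By maximality,

I(C) ⊆ I(v) if and only if v ∈ C.

So no I(C) contains another. Number the cliques C₁,…,C_m so that both endpoints of I(C_i) increase with i.

Write I(v) = [λ_v,μ_v]. Let a_v be the first index for which I(C_i) starts at or after λ_v. Let b_v be the last index for which it ends at or before μ_v. Then v ∈ C_i exactly when a_v ≤ i ≤ b_v. Put

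J_v = [a_v − 1/3 + λ_v, b_v + μ_v].

Two of these intervals meet exactly when they share an integer, that is, when their vertices are related by ≈. Their left endpoints are ordered as the λ_v, and their right endpoints as the μ_v. Hence their containment order is ⊑.

Close the line into a circle and complement the intervals of K. Since K is admissible, every pair has its prescribed type. We have a model of F. ∎

Comparability graphs are MSO-definable, as Courcelle [Cou] showed using Gallai's characterization [Gal]. The relation ≼_K is first-order definable from F and K, and a subset of V∪V′ is a pair of vertex sets. So Lemma 12 gives an MSO sentence that recognizes circular-arc graphs among reduced graphs. Lemma 11 then gives one for Helly circular-arc graphs.

All obstructions for these two classes are reduced. Hence a graph belongs to either class exactly when all its reduced induced subgraphs do, and both classes are MSO-definable.

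Circle graphs are definable in MSO with a predicate for even cardinality. They have three excluded vertex-minors [Bou2], and containing a fixed vertex-minor is expressible in that logic [CO].

**Proof of Theorem 2.** Put k = 10⁵ and q = 2^k. Consider a vertex ordering of width at most k. The vertices of each prefix have at most q distinct neighbourhoods outside it; label them accordingly. The neighbours of the next vertex within the prefix form a union of label classes, and old classes can only merge. So every graph of linear rank-width at most k is G_w for some word w over Σ_q. By Theorem 1, this includes every obstruction.

The sentence defining 𝒞 gives a sentence θ saying that a graph is outside 𝒞 and that all its proper induced subgraphs are inside.

Adjacency in G_w is MSO-definable on the positions of w: follow the label of the earlier vertex up to the later position. Even cardinality is also MSO-definable on words. Thus θ translates into an MSO sentence about w. The Büchi–Elgot–Trakhtenbrot theorem [Büc] effectively converts this sentence into a finite automaton. It accepts w exactly when G_w is an obstruction. ∎

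**Proof of Corollary 3.** For part 1, use θ∧ψ in place of θ. Emptiness and finiteness of regular languages are decidable. Since G_w has |w| vertices, the language is finite exactly when it describes finitely many graphs.

For part 2, there are only |Σ_q|ⁿ words of length n.

The lower bound comes from a subfamily of the graphs of Cao and Krawczyk [CK3]. Take p ≥ 2 disjoint paths, each with at least three vertices, and one isolated vertex. Add a clique v₁,…,v_p. Make v_i adjacent to everything except the last vertex of path i and the first vertex of path i+1, with indices modulo p. They prove that this graph is not circular-arc and that all its proper induced subgraphs are Helly circular-arc.

The v_i are the only vertices with exactly two non-neighbours. So the graph determines the sequence of path lengths up to rotation and reversal. There are exponentially many compositions of n−1 into parts of size at least four, and at most 2n of them give any one graph. ∎
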